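# A fixed-time entropy proof of Birrell's sensitivity bounds for SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birrell recently proved explicit bounds, uniform in the time horizon, on the sensitivity of time averages of an SDE to changes in both its drift and its diffusion coefficient. We give a short proof with the same constants. It rests on one entropy inequality for the law at a fixed time. It uses no change of measure, no Feynman–Kac semigroup, and no moment estimate beyond order two. It also shows that time averaging is unnecessary. We recover Birrell's three companion theorems and answer his question about the time dependence of his bound for parabolic equations.

## 1. The theorem

### Setting

Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space, and consider
$$
dX_t=F(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad dY_t=G(t,Y_t)\,dt+\eta(t,Y_t)\,dW_t
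$$
on $\mathbb R^d$. We write $|\cdot|$ for the Euclidean and Frobenius norms, $\mu(f)=\int f\,d\mu$, and $\operatorname{Ent}_\mu f=\mu(f\log f)-\mu(f)\log\mu(f)$. Relative entropy is denoted by $H(\nu\,|\,\mu)$. The hypotheses are as follows.

**(A1)** The coefficients are continuous, and are Lipschitz and of linear growth in $x$, uniformly in $t$. The matrices $\sigma,\eta$ are bounded, and $S:=\sup\|\sigma^{-1}\|_{\rm op}<\infty$. The initial values $X_0,Y_0$ are square integrable.

**(A2)** For constants $\ell\in\mathbb R$, $A_G\ge0$ and $B_G>0$,
$$
(x-y)\cdot(G(t,x)-G(t,y))\le \ell|x-y|^2,\qquad x\cdot G(t,x)\le A_G-B_G|x|^2 .
$$
With $L_\sigma$ the Lipschitz constant of $\sigma$, parameters $\kappa\ge0$ and $\epsilon,\delta>0$ are chosen so that
$$
K:=2(\kappa-\ell)-(1+\epsilon)L_\sigma^2>0,\qquad \tilde K:=2B_G-\delta\kappa>0 .
$$

**(A3)** The observable $h_t(x)$ is jointly continuous, and
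$$|h_t(x)-h_t(y)|\le L_h\big(1+M_h(|x|+|y|)\big)|x-y| .$$

**(A4)** $F$ and $\sigma$ do not depend on $t$, and the law $\mu$ of $X_0$ is invariant for $X$. The generator $\mathcal L=F\cdot\nabla+\frac12\operatorname{tr}(\sigma\sigma^{\mathsf T}\nabla^2)$ satisfies, for some $C_*>0$,
$$\operatorname{Ent}_\mu(g^2)\le -C_*\,\mu(g\mathcal Lg),\qquad g\in C_c^2(\mathbb R^d).$$

These hypotheses follow from Assumptions 1, 2, 4 and 5 of [1], with $\ell=L_{\tilde G}-C_G$ in the notation used there. Reversibility is not assumed.

For $a,b\ge0$, say that $f\in L^1(\pi)$ has *type $(a,b)$* under a probability measure $\pi$ if
$$
\log\pi\big(e^{c(f-\pi(f))}\big)\le\frac{a^2c^2}{2(1-b|c|)}\qquad\text{whenever } b|c|<1 .
$$
This covers both the sub-Gaussian case ($b=0$) and the Bernstein case ($b>0$) of [1].

Birrell's bound is stated in terms of the auxiliary process
$$
d\tilde X_t=\big(G(t,\tilde X_t)-\kappa(\tilde X_t-Y_t)\big)dt+\sigma(t,\tilde X_t)\,dW_t,\qquad \tilde X_0=X_0 ,
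$$
and the quantities
$$
u_t=\sigma^{-1}(t,\tilde X_t)\big((G-F)(t,\tilde X_t)-\kappa(\tilde X_t-Y_t)\big),\qquad U_t=\mathbb E|u_t|^2 . \tag{1}
$$
Put $\Delta=\sup|\sigma-\eta|$, $x_0=\|X_0\|_{L^2}$ and $z_0=\|X_0-Y_0\|_{L^2}$. Given $T>0$, write $\langle f_t\rangle=\frac1T\int_0^Tf_t\,dt$ and $m(k)=\langle e^{-kt/2}\rangle=2(1-e^{-kT/2})/(kT)$. Define
$$
\zeta=\Big(\frac{1+1/\epsilon}{K}\Big)^{1/2}\Delta,\qquad
R=\Big(\frac{2A_G+\sup|\sigma|^2+\frac\kappa\delta(z_0^2+\zeta^2)}{\tilde K}\Big)^{1/2},
$$
$$
D_1=\zeta+2R+2x_0\,m(\tilde K),\qquad
D_2=2R+\frac{z_0\,m(2K)+2x_0\,m(K+\tilde K)}{m(K)} .
$$
The last two are exactly the constants $D_{1,T}$ and $D_{2,T}$ of [1].

**Theorem 1** (Birrell [1, Theorem 3.5]). *Assume (A1)–(A4). Suppose that each $h_t$ has type $(a_t,b)$ under $\mu$, with $a\in L^2_{\rm loc}[0,\infty)$. Then for every $T>0$,*
$$
\begin{aligned}
\big|\mathbb E\langle h_t(Y_t)\rangle-\langle\mu(h_t)\rangle\big|\le{}& L_h\zeta\,(1+M_hD_1)+L_hz_0\,m(K)\,(1+M_hD_2)\\
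&+\sqrt{C_*\langle a_t^2\rangle\langle U_t\rangle}+\frac{C_*b}{2}\langle U_t\rangle .
\end{aligned}\tag{2}
$$
*If $X_0=Y_0$ and both $a$ and $F-G$ are bounded, then the left side is $O(\|F-G\|_\infty+\Delta)$, uniformly in $T$.*

Inequality (2) requires no smallness. As in [1], the $O(\cdot)$ refers to perturbations tending to zero with the constants in the hypotheses fixed.

### Previous work

Information-theoretic bounds for perturbations of the drift alone appear in [2, 6]. For diffusions with different diffusion matrices, estimates of other forms are given in [3, 4, 12]. The only proof of Theorem 1 that I know of is Birrell's. Besides second-moment estimates for $\tilde X$ and $\tilde X-Y$, it has three parts:

1. It bounds a relative entropy on path space, by applying Girsanov's theorem to a doubled system containing a second auxiliary process.
2. To verify Novikov's condition, it derives recursive bounds for all even moments of $\tilde X-Y$ and $\tilde X$.
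3. It bounds a Feynman–Kac semigroup with a time-dependent potential, in the line of Wu [14]. This uses global Schauder estimates and several successive approximations.

### What is new

We replace all three parts by Proposition 2, which is proved by using one Itô identity twice. The process $\tilde X$ and its second-moment estimates are Birrell's, and we reprove the estimates. Besides being shorter, the argument gives three improvements:

- The bound holds at each fixed time; see (12). Theorem 1 follows by averaging it.
- The sub-Gaussian moment assumptions of [1] on the initial values are reduced to square integrability.
- The spurious factor $\sqrt{T-t}$ in the parabolic bound disappears. This was left open in [1, Remark 3.12]; see Section 4.2.

The form of Proposition 2 is familiar. It is what one gets by differentiating entropy along a Fokker–Planck equation, a calculation made rigorous under various hypotheses in [3, 10]. That route needs regularity theory for the densities and a justification of the integrations by parts. Our proof never uses a density. It combines Fleming's logarithmic transform [7] with Gross's hypercontractivity calculation [8]. For the passage from hypercontractivity to entropy contraction when there is no perturbation, see Salez [13].

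### Two standard facts

Beyond basic Itô calculus, the proof of Theorem 1 uses only the following.

**Donsker–Varadhan formula** [5, Lemma 1.4.3]. For probability measures on $\mathbb R^d$,
$$
H(\nu\,|\,\pi)=\sup_{\phi\in C_b}\big\{\nu(\phi)-\log\pi(e^\phi)\big\}. \tag{3}
$$
On any measurable space, $\nu(\phi)\le H(\nu\,|\,\pi)+\log\pi(e^\phi)$ for bounded measurable $\phi$, and hence by truncation for $\phi\in L^1(\nu)$.

In particular, if $f\in L^1(\nu)$ has type $(a,b)$ under $\pi$ and $H(\nu\,|\,\pi)\le J<\infty$, then
$$
|\nu(f)-\pi(f)|\le a\sqrt{2J}+bJ . \tag{4}
$$
Indeed, take $\phi=\pm c(f-\pi(f))$ with $1/c=b+1/\theta$. This bounds the left side by $bJ+J/\theta+a^2\theta/2$, and we minimize over $\theta>0$.

**Kolmogorov's equation** [9, Theorems 2.1 and 2.2]. Suppose that $\mathcal L$ is uniformly elliptic with locally Hölder coefficients, and that $\mathcal LV\le cV$ for $V=1+|x|^2$ and some $c>0$. Then for each $g\in C_b(\mathbb R^d)$ there is a continuous function $w$ on $[0,\infty)\times\mathbb R^d$, of class $C^{1,2}$ at positive times, with
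$$
\partial_tw=\mathcal Lw,\qquad w(0,\cdot)=g,\qquad \inf g\le w\le\sup g . \tag{5}
$$
The hypotheses hold by (A1). We need no bounds on the derivatives of $w$.

## 2. The entropy inequality

Set $\lambda=2/C_*$. We first put (A4) in its usual form. For $g\in C_c^2$, invariance gives
$$0=\mu(\mathcal L(g^2))=2\mu(g\mathcal Lg)+\mu(|\sigma^{\mathsf T}\nabla g|^2).$$
So (A4) says that $\lambda\operatorname{Ent}_\mu(g^2)\le\mu(|\sigma^{\mathsf T}\nabla g|^2)$.

This extends to every bounded $g\in C^2$. Indeed, multiplying $g$ by a cutoff $\chi(x/n)$ increases $|\sigma^{\mathsf T}\nabla g|$ by at most $O(1/n)$, uniformly in $x$, and the entropies converge by dominated convergence. Taking $g=e^{\psi/2}$ gives
$$
\lambda\operatorname{Ent}_\mu(e^\psi)\le\tfrac14\,\mu\big(|\sigma^{\mathsf T}\nabla\psi|^2e^\psi\big)\qquad\text{for bounded }\psi\in C^2. \tag{6}
$$

**Proposition 2.** *Let $F,\sigma,\mu$ be as in (A1) and (A4). Let $u$ be any progressively measurable process for which $U_t=\mathbb E|u_t|^2$ is locally integrable, and suppose that*
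$$
d\xi_t=F(\xi_t)\,dt+\sigma(\xi_t)\,(u_t\,dt+dW_t),\qquad \xi_0\sim\mu .
$$
*Then for all $t\ge0$,*
$$
H_t:=H(\operatorname{Law}\xi_t\,|\,\mu)\ \le\ J_t:=\int_0^te^{-\lambda(t-r)}\,U_r\,dr .
$$

*Proof.* Fix $0\le s<t$ and $\phi\in C_b$. Let $w$ solve (5) with $g=e^{\phi/2}$, and put $\phi_r=2\log w(t-r,\cdot)$ for $r\in[s,t]$. Then $\phi_t=\phi$ and $|\phi_r|\le\|\phi\|_\infty$. For $r<t$ the chain rule gives
$$(\partial_r+\mathcal L)\phi_r=-\tfrac14|\sigma^{\mathsf T}\nabla\phi_r|^2 .$$
With $v_r=(\sigma^{\mathsf T}\nabla\phi_r)(\xi_r)$, Itô's formula therefore reads
$$
d\,\phi_r(\xi_r)=\big(u_r\cdot v_r-\tfrac14|v_r|^2\big)\,dr+v_r\cdot dW_r . \tag{7}
$$

The drift in (7) is at most $2|u_r|^2-\frac18|v_r|^2$. Stop at time $t-1/n$, or earlier if $\int_s^r|v|^2$ reaches $n$. Taking expectations and letting $n\to\infty$ gives
$$\tfrac18\,\mathbb E\int_s^t|v_r|^2\,dr\le2\|\phi\|_\infty+2\int_s^tU_r\,dr<\infty .$$
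Hence (7) extends by continuity to $[s,t]$, and its stochastic integral is an $L^2$ martingale.

*Step 1: use (7) along $\xi$.* Since $u\cdot v-\frac14|v|^2\le|u|^2$,
$$
\mathbb E\phi(\xi_t)\le\mathbb E\phi_s(\xi_s)+\int_s^tU_r\,dr . \tag{8}
$$

*Step 2: use (7) along the stationary process $X$, for which $u=0$.* Put
$$q_r=e^{\lambda(t-r)}\ge1,\qquad \psi_r=q_r\phi_r,\qquad N_r=\mu(e^{\psi_r})=\mathbb E\,e^{\psi_r(X_r)} .$$
Apply Itô's formula to $e^{\psi_r(X_r)}$. The stochastic integral is again a martingale, because $\psi$ is bounded. So $N$ is absolutely continuous, and for almost every $r$,
$$
N_r'=-\lambda\,\mu(\psi_re^{\psi_r})+\Big(\frac12-\frac1{4q_r}\Big)\mu\big(|\sigma^{\mathsf T}\nabla\psi_r|^2e^{\psi_r}\big)\ \ge\ -\lambda N_r\log N_r .
$$
The inequality uses $\frac12-\frac1{4q_r}\ge\frac14$ and (6). It says that $q_r^{-1}\log N_r$ is nondecreasing. Thus
$$
q_s^{-1}\log\mu(e^{q_s\phi_s})\le\log\mu(e^\phi). \tag{9}
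$$

*Step 3: dualize.* Apply (3) to $q_s\phi_s$ and use (9) to get
$$\mathbb E\phi_s(\xi_s)\le q_s^{-1}H_s+\log\mu(e^\phi).$$
Insert this in (8), subtract $\log\mu(e^\phi)$, and take the supremum over $\phi$. The result is
$$
H_t\le e^{-\lambda(t-s)}H_s+\int_s^tU_r\,dr .
$$
Iterate this along the times $t_k=kt/n$, starting from $H_0=0$:
$$
H_t\le\sum_{k=1}^ne^{-\lambda(t-t_k)}\int_{t_{k-1}}^{t_k}U_r\,dr\le e^{\lambda t/n}J_t .
$$
Letting $n\to\infty$ finishes the proof. ∎

Since $J'=U-\lambda J$ and $J_0=0$, we also have
$$
J_T+\lambda\int_0^TJ_t\,dt=\int_0^TU_t\,dt . \tag{10}
$$

## 3. Proof of Theorem 1

**Comparing $Y_t$ with $\tilde X_t$.** This part uses only (A1)–(A3). Let $z_t=\|\tilde X_t-Y_t\|_{L^2}$ and $x_t=\|\tilde X_t\|_{L^2}$, which are locally bounded by (A1). We have
$$|\sigma(t,x)-\eta(t,y)|^2\le(1+\epsilon)L_\sigma^2|x-y|^2+(1+1/\epsilon)\Delta^2 .$$
So Itô's formula and (A2) give
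$$
(z_t^2)'\le\big(2\ell-2\kappa+(1+\epsilon)L_\sigma^2\big)z_t^2+(1+1/\epsilon)\Delta^2=-K(z_t^2-\zeta^2),
$$
whence $z_t^2\le\zeta^2+z_0^2e^{-Kt}$. In the same way,
$$
(x_t^2)'\le2A_G-2B_Gx_t^2+\kappa\big(\delta x_t^2+z_t^2/\delta\big)+\sup|\sigma|^2\le-\tilde K(x_t^2-R^2),
$$
whence $x_t^2\le R^2+x_0^2e^{-\tilde Kt}$.

By (A3), the bound $|Y_t|\le|\tilde X_t|+|\tilde X_t-Y_t|$, and Cauchy–Schwarz,
$$
\mathbb E|h_t(Y_t)-h_t(\tilde X_t)|\le L_h\big(z_t(1+2M_hx_t)+M_hz_t^2\big)\le\beta_t, \tag{11}
$$
where
$$
\beta_t:=L_h\big(\zeta+z_0e^{-Kt/2}\big)\big(1+2M_h(R+x_0e^{-\tilde Kt/2})\big)+L_hM_h\big(\zeta^2+z_0^2e^{-Kt}\big).
$$

**Comparing $\tilde X_t$ with $\mu$.** With $u$ as in (1), the equation for $\tilde X$ is
$$d\tilde X_t=F(\tilde X_t)\,dt+\sigma(\tilde X_t)(u_t\,dt+dW_t).$$
The function $U$ is locally bounded, because $F$ and $G$ grow linearly. Proposition 2 gives $H(\operatorname{Law}\tilde X_t\,|\,\mu)\le J_t$. Together with (4) and (11), this yields the fixed-time bound
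$$
\boxed{\ \big|\mathbb Eh_t(Y_t)-\mu(h_t)\big|\le\beta_t+a_t\sqrt{2J_t}+bJ_t\qquad(t\ge0).\ } \tag{12}
$$

**Averaging.** Average (12) over $[0,T]$. Fubini's theorem applies because $h$ grows at most quadratically in $x$, uniformly for $t\le T$. Multiplying out $\beta_t$ gives exactly
$$\langle\beta_t\rangle=L_h\zeta(1+M_hD_1)+L_hz_0\,m(K)(1+M_hD_2).$$
By (10), $\langle J_t\rangle\le\frac{C_*}2\langle U_t\rangle$. By Cauchy–Schwarz, it follows that $\langle a_t\sqrt{2J_t}\rangle\le\sqrt{C_*\langle a_t^2\rangle\langle U_t\rangle}$. This proves (2).

Finally, if $F-G$ is bounded, then (1) and the bound on $z_t$ give
$$
U_t\le\bar U+2S^2\kappa^2z_0^2e^{-Kt},\qquad \bar U:=2S^2\big(\|F-G\|_\infty^2+\kappa^2\zeta^2\big). \tag{13}
$$
When $X_0=Y_0$ we thus have $U_t\le\bar U$ and $J_t\le C_*\bar U/2$. The right sides of both (2) and (12) are then at most
$$
L_h\zeta\big(1+M_h(\zeta+2R+2x_0)\big)+\big(\sup_ta_t\big)\sqrt{C_*\bar U}+\tfrac12C_*b\,\bar U .
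$$
This is independent of time and is $O(\|F-G\|_\infty+\Delta)$. The proof of Theorem 1 is complete. ∎

## 4. The companion theorems

This section is not needed for Theorem 1. It derives the other three sensitivity theorems of [1].

### 4.1 Invariant measures

Assume (A1), (A2) and (A4), with $F-G$ bounded. Suppose that $Y$ is stationary with law $\mu_Y$, and that every $1$-Lipschitz function has type $(a,0)$ under $\mu$.

For such a function, $\beta_t\to\zeta$ as $t\to\infty$. By (13), $\limsup_{t\to\infty}J_t\le C_*\bar U/2$. Letting $t\to\infty$ in (12) and using Kantorovich–Rubinstein duality gives
$$
W_1(\mu_Y,\mu)\le\zeta+a\sqrt{C_*\bar U}.
$$
This is [1, Theorem 3.7], with the same constants.

### 4.2 Parabolic equations

Let $p^X$ be a classical solution, of polynomial growth uniformly in time, of
$$\partial_tp+\mathcal Lp+h=0,\qquad p(T,\cdot)=f .$$
Let $p^Y$ be such a solution with $(G,\eta)$ in place of $(F,\sigma)$. The hypotheses are preserved by shifting time, so it suffices to compare the solutions at time $0$.

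**Theorem 3.** *Assume (A1)–(A4) with $M_h=0$, and take $X_0=Y_0\sim\mu$. Let $f$ be $L_f$-Lipschitz. Suppose that $f$ and $h_t$ have types $(a_f,0)$ and $(a_t,0)$ under $\mu$, with $\int_0^Ta_t^2\,dt<\infty$. Then*
$$
\|p^Y(0,\cdot)-p^X(0,\cdot)\|_{L^1(\mu)}\le(L_f+TL_h)\zeta+2a_f\sqrt{J_T}+2\int_0^Ta_t\sqrt{J_t}\,dt . \tag{14}
$$

*Proof.* For a path $\gamma$, let $\Phi(\gamma)=f(\gamma_T)+\int_0^Th_t(\gamma_t)\,dt$. By Itô's formula, $p^X(0,X_0)=\mathbb E[\Phi(X)\mid X_0]$, and likewise for $Y$. Since $z_t\le\zeta$, the left side of (14) is at most
$$(L_f+TL_h)\zeta+\mathbb E|\Psi|,\qquad \Psi:=\mathbb E[\Phi(\tilde X)-\Phi(X)\mid X_0].$$

Let $B$ be an event determined by $X_0$. We switch the control off outside $B$. The process $\xi=\mathbf 1_B\tilde X+\mathbf 1_{B^c}X$ starts from $\mu$ and satisfies the equation of Proposition 2 with $\mathbf 1_Bu$ in place of $u$. Let $J^B$ be the corresponding bound. Since $X_t\sim\mu$, inequality (4) gives
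$$
\big|\mathbb E[\mathbf 1_B\Psi]\big|=\big|\mathbb E\Phi(\xi)-\mathbb E\Phi(X)\big|\le a_f\sqrt{2J^B_T}+\int_0^Ta_t\sqrt{2J_t^B}\,dt .
$$
Add these bounds for $B=\{\Psi\ge0\}$ and for its complement. Because $J^B+J^{B^c}=J$, we have $\sqrt{2J^B}+\sqrt{2J^{B^c}}\le2\sqrt J$, and (14) follows. ∎

By Cauchy–Schwarz and (10), the last two terms of (14) sum to at most
$$
2\Big(a_f^2+\frac{C_*}2\int_0^Ta_t^2\,dt\Big)^{1/2}\Big(\int_0^TU_t\,dt\Big)^{1/2}.
$$
This is the bound of [1, Theorem 3.11], with $C_*$ improved to $C_*/2$.

Now suppose that $L_h=0$ and that $F-G$ is bounded. The bound in [1] then grows like $\sqrt T$, and [1, Remark 3.12] asks whether this can be avoided. It can. Each $h_t$ is constant, so we may take $a_t=0$, and (14) gives
$$
\|p^Y(0,\cdot)-p^X(0,\cdot)\|_{L^1(\mu)}\le L_f\zeta+a_f\sqrt{2C_*\bar U}\qquad\text{for every }T>0 .
$$

### 4.3 Discounted observables

Assume only (A1)–(A3) and $X_0=Y_0$, so that $F$ and $\sigma$ may depend on time. Put $I_t=\int_0^tU_r\,dr$. In place of Proposition 2 we use the classical bound (compare [11])
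$$
H(\operatorname{Law}\tilde X_t\,|\,\operatorname{Law}X_t)\le\tfrac12I_t . \tag{15}
$$
Its proof is the only place where we use Girsanov's theorem, and a stopping time makes Novikov's condition trivial.

Let $\tau_n=\inf\{r:\int_0^r|u|^2\ge n\}$. Let $\xi^n$ equal $\tilde X$ until $\tau_n$ and follow the equation of $X$ afterwards. Define a probability measure $\mathbb Q$ by
$$
\frac{d\mathbb Q}{d\mathbb P}=\exp\Big(-\int_0^{t\wedge\tau_n}u_r\cdot dW_r-\frac12\int_0^{t\wedge\tau_n}|u_r|^2\,dr\Big).
$$
Under $\mathbb Q$, the process $\xi^n$ solves the equation of $X$ on $[0,t]$ with the same initial law. So $\xi^n_t$ has the law of $X_t$ under $\mathbb Q$. For $\phi\in C_b$ it follows that
$$\mathbb E\phi(\xi^n_t)-\log\mathbb Ee^{\phi(X_t)}\le H(\mathbb P\,|\,\mathbb Q)\le\tfrac12I_t .$$
Since $\tau_n\to\infty$ almost surely under $\mathbb P$, letting $n\to\infty$ and using (3) proves (15).

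Suppose now that $h_t$ has type $(a_t,b)$ under $\operatorname{Law}X_t$, and let $\rho$ be a finite positive measure on $[0,\infty)$. Then (4), (11) and (15) give
$$
\int\big|\mathbb Eh_t(Y_t)-\mathbb Eh_t(X_t)\big|\,\rho(dt)\le L_h\zeta\big(\|\rho\|_{\rm TV}+M_h\tilde D\big)+\int\Big(a_t\sqrt{I_t}+\frac b2I_t\Big)\rho(dt),
$$
where $\tilde D=\int(\zeta+2R+2x_0e^{-\tilde Kt/2})\,\rho(dt)$. This yields both cases of [1, Theorem 3.9], with the same constants. The $O(\cdot)$ statements there follow from $I_t\le t\bar U$.
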